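\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\md}{\operatorname{mid}}
\newcommand{\len}{\operatorname{len}}

\title{A Necessary and Sufficient Condition for Stability of Poisson Hail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical arrival rate of Poisson hail up to constants, and hence decide stability, under a doubling condition on the radii. The service times are arbitrary. We deduce exactly which pairs of moments guarantee stability, boundaries included. We also locate a sharp threshold for radii whose mean volume is barely finite.
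\end{abstract}

\section{Introduction}

\subsection{Model and Dynamics}

Poisson hail, introduced by Baccelli and Foss \cite{BF}, is a queueing system with one server at each site of $\Z^d$, $d\ge1$. Jobs centered at the sites arrive according to independent Poisson processes of rate $\lambda$, and carry i.i.d.\ marks $(\tau,R)$. A job centered at $x$ occupies all servers of its \emph{base} $x+[-R,R]^d$ for a time $\tau\ge0$. It starts once every earlier job whose base meets its own is finished. We take $R$ to be integer valued, which loses nothing, and assume $P(R\ge1)>0$. The two sizes may be dependent.

We write $|x|$ for the supremum norm and $|x|_2$ for the Euclidean norm. All logarithms are to base $2$.

\subsection{Admissible Paths, Workload, and Scales}

A right-continuous path $\gamma$ in $\Z^d$ with finitely many jumps is \emph{admissible} if each jump occurs at the arrival of a job whose base contains both ends of the jump. A path \emph{meets} a job arriving at time $s$ if $\gamma(s)$ lies in its base. The \emph{load} $U(\gamma)$ is the sum of $\tau$ over the jobs met. The workload $W(t,x)$ of the initially empty system is the supremum of $U(\gamma)-(t-s)$ over $s\in[0,t]$ and admissible paths on $[s,t]$ ending at $x$.

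Let $M(t)$ be the supremum of the loads of admissible paths on $[0,t]$ starting at the origin. By time reversal, $W(t,0)$ has the law of $\sup_{s\le t}(M(s)-s)$; see \cite{MW}. Therefore
\begin{equation}\label{tight}
\begin{aligned}
&\{W(t,0)\}_{t\ge0}\text{ is tight if }\limsup_{t\to\infty} M(t)/t<1\text{ a.s.},\\
&\{W(t,0)\}_{t\ge0}\text{ is not tight if }\E M(t)>t\text{ for some }t.
\end{aligned}
\end{equation}
For the second claim, concatenate nearly optimal paths on successive intervals of length $t$ and use the law of large numbers. Multiplying $\lambda$ by $K$ replaces $M(t)$ by $M(Kt)$.

The law of $R$ determines a sequence of scales. Put $p=2/(d+1)$ and, for integers $j,n\ge0$,
\begin{gather*}
b_j=2^{j(d+1)}P(2^j\le R<2^{j+1}),\qquad v(2^j)=\Big(1+\sum_{i<j}b_i^{\,p}\Big)^{1/p},\\
D_n=\min\{2^j:2^j\ge2^nv(2^j)\},\qquad V_n=2^{-n}D_n .
\end{gather*}
One should read $v(r)$ as the speed provided by jobs of radius below $r$, and $D_n$ as the distance covered in time $2^n$. We have $D_0=1$. Our \emph{doubling condition} is
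\begin{equation}\tag{D}
D_{n+1}\le CD_n\quad\text{for some $C<\infty$ and all $n$.}
\end{equation}
It holds if $\E R^{d+1+\varepsilon}<\infty$ for some $\varepsilon>0$. It also holds if $P(R\ge r)$ is comparable to a regularly varying function of index $-(d+\alpha)$, for any $\alpha>0$; see subsection \ref{s:scales}.

An \emph{$n$-cell} is a set $[i2^n,(i+1)2^n)\times(D_nz+[0,D_n)^d)$ with $i\in\Z_+$ and $z\in\Z^d$. The large jobs in an $n$-cell are described by
\begin{align*}
\epsilon_n&=2^nD_n^d\,P(D_n\le R<D_{n+1}),& \sigma_n&=\epsilon_n^{1/(d+2)},\\
h_n&=\min\{h\ge0:2^nD_n^d\,P(\tau>h)\le1\},& a_n&=2^{-n}h_n .
\end{align*}
Cut $\{0,1,\dots\}$ into consecutive \emph{blocks} $J_1,J_2,\dots$, ending each block as soon as the sum of $\sigma_n^2$ over it reaches $1$. There may be a last, infinite block. Finally, set
\[
q=\frac{2(d+1)}{d+2},\qquad a(J)=\Big(\sum_{n\in J}a_n^q\Big)^{1/q},\qquad \Sigma=\sum_m a(J_m).
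\]

\subsection{Stability and Results}

Let $\lambda_c\in[0,\infty]$ be the supremum of the rates at which $\{W(t,0)\}_{t\ge0}$ is tight. The law of $(\tau,R)$ is \emph{stable} if $\lambda_c>0$.

Stability was proved in \cite{BF} under exponential moments, and by Foss, Konstantopoulos and Mountford \cite{FKM} under moments of order $d+1+\varepsilon$. Mountford and Wang \cite{MW} treated the two sizes separately. Their main theorem, together with \cite{FKM}, shows that
\begin{equation}\label{mom}
\E\big[R^{d+\alpha}+\tau^{1+\beta}\big]<\infty
\end{equation}
implies stability when $\beta>d$ and $\alpha\beta>d$. They also show that it does not when $\beta<d$ or $\alpha\beta<d$. To our knowledge these are the best results so far, and they give no necessary and sufficient condition. Our main result is the following.

\begin{theorem}\label{main}
Assume \textup{(D)}. There are $c,C\in(0,\infty)$, depending only on $d$ and the law of $R$, such that
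\[
c/\Sigma\le\lambda_c\le C/\Sigma .
\]
In particular, the system is stable if and only if $\Sigma<\infty$.
\end{theorem}

Under (D), stability thus depends only on the marginal laws of $\tau$ and $R$. For power laws the test takes three different forms.

\begin{corollary}\label{power}
\begin{enumerate}
\item If $P(R\ge r)\asymp r^{-d-\alpha}$ with $0<\alpha<1$, the system is stable if and only if
\[
\int_0^\infty P(\tau>t)^{\alpha/(d+\alpha)}\,dt<\infty .
\]
\item If $\E R^{d+1+\varepsilon}<\infty$ for some $\varepsilon>0$, it is stable if and only if
\[
\int_0^\infty t^{d/(d+2)}P(\tau>t)^{2/(d+2)}\,dt<\infty .
\]
\item If $P(R\ge r)\asymp r^{-d-1}$ and $P(\tau>t)\asymp t^{-d-1}(\log t)^{-\kappa}$, it is stable if and only if
\[
\kappa>(d+1)\Big(1+\frac{d(d+1)}{2(d+2)}\Big).
\]
\end{enumerate}
\end{corollary}

The integral in part 2 is the one found by Baslingker, Spivak and Vir\'ag \cite{BSVa,BSVb} for last passage percolation and greedy lattice animals in dimension $d+1$. Their work followed Martin's sufficient condition \cite{M} and the discovery by Ganguly, Ginsburg and Nam \cite{GGN} that the critical moment does not suffice. Part 2 is the analogue of their criterion for Poisson hail. The new features of Theorem \ref{main} come from large radii.

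The next result settles the moment problem of \cite{FKM,MW}. It needs no doubling assumption.

\begin{theorem}\label{moments}
Let $\alpha,\beta>0$. Every law satisfying \eqref{mom} is stable if and only if $\beta>d$ and $\alpha\beta\ge d$.
\end{theorem}

Our last result concerns the edge $\alpha=0$, where (D) fails. Put
\[
\nu=\liminf_{t\to\infty}\frac{-\log P(\tau>t)}{(\log t)^2},\qquad
\chi_*=\inf_{0<z\le\sqrt\nu}\Big(2z+\frac1z\Big).
\]
Thus $\chi_*=\sqrt8$ if $\nu\ge1/2$, for example when $\tau$ is bounded, and $\chi_*=\infty$ if $\nu=0$.

\begin{theorem}\label{edge}
Suppose $P(\tau>0)>0$, and let $\chi>0$.
\begin{enumerate}
\item If $\chi>\chi_*$ and $P(R\ge r)\le r^{-d}2^{-\chi\sqrt{d\log r}}$ for large $r$, the system is stable.
\item If $\chi<\chi_*$ and $P(R\ge r)\ge r^{-d}2^{-\chi\sqrt{d\log r}}$ for large $r$, the system is unstable.
\end{enumerate}
\end{theorem}

So there are unstable systems with $\tau\equiv1$ and $\E R^d<\infty$. For them $\Sigma\le\sum2^{-n}$, which shows that (D) cannot simply be deleted from Theorem \ref{main}. We do not obtain a single test valid for all laws of $R$.

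\subsection{Overview of the Proofs and Outline}

A path collects large jobs by making detours. Detours at different scales are orthogonal, so their squared slopes share a bounded budget; this produces the exponent $q$, as in \cite{GGN,BSVa}. In Poisson hail a path can also use a wide job to absorb part of its displacement, which restores the budget. One block is the range of scales needed to restore it once.

Section 2 deduces Corollary \ref{power} and Theorem \ref{moments} from Theorem \ref{main}. Section 3 reduces Theorem \ref{main} to two growth estimates. Section 4 contains the geometric tools, and sections 5 and 6 prove the two estimates. Section 7, which is independent of sections 2--6, proves Theorem \ref{edge}.

Several ideas are borrowed. Covering paths by a small family of sets goes back to \cite{CGGK,M}. Our version combines a square function in the manner of Jones \cite{J} with tree coding as in \cite{CDDD}. The comparison of spatial growth with greedy paths is due to Gou\'er\'e and Marchand \cite{GM}, and the exponent $p$ is the one suggested by that comparison and \cite{BSVb}. Refining a route from coarse to fine scales is the method of \cite{GGN,BSVa}. The recursion \eqref{gouere} is modeled on \cite{G}.

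We use two standard theorems. By Kingman's theorem \cite{K}, if $X_{m,n}\ge0$ is stationary, ergodic and superadditive, then $X_{0,n}/n$ converges a.s.\ to a constant in $[0,\infty]$. (If some mean is infinite, this is the law of large numbers.) By the BK inequality for marked Poisson processes \cite{B}, the probability that increasing events occur on disjoint sets of jobs is at most the product of their probabilities. Our events are witnessed by finitely many jobs, so unbounded regions are handled by monotone limits.

\section{Behavior on the Critical Curve $\alpha\beta=d$}

\subsection{Properties of the Scales}\label{s:scales}

Assume (D). The number $D_{n+1}/2$ satisfies the inequality defining $D_n$, while $D_n/2$ does not if $n\ge1$. Hence
\[
D_{n+1}\ge2D_n,\qquad v(D_n)\le V_n\le2v(D_n).
\]
So $(V_n)$ is a nondecreasing sequence of powers of two. By (D), $v(D_{n+1})^p-v(D_n)^p\asymp(\epsilon_nV_n)^p$. This gives $\epsilon_n\le C$, and then $v(D_{n+1})\le(1+C\sigma_n^2)v(D_n)$. Consequently
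\begin{equation}\label{speed}
\sum_{n\in J_m}\sigma_n^2\le C,\qquad V_k\le2V_n\exp\Big(C\sum_{n\le i<k}\sigma_i^2\Big)\quad(k\ge n).
\end{equation}
In particular $V_n$ varies by a bounded factor on each block.

After enlarging the probability space, each job carries a uniform variable $\omega\in(0,1)$ with $\tau=\min\{h:P(\tau>h)\le\omega\}$. Then
\begin{equation}\label{quant}
\tau\ge h_n\quad\text{on the event }\{\tfrac12<2^nD_n^d\,\omega\le1\},
\end{equation}
and these events are disjoint.

We now check the examples of (D). If $\E R^{d+1+\varepsilon}<\infty$, then $v$ is bounded and $D_n\asymp2^n$. In the regularly varying case there is $\delta\in(0,1)$ with $P(R\ge2^lr)\le C2^{-l(d+\delta)}P(R\ge r)$ for all $l\ge0$ and $r\ge1$. For a fixed $l_0$ and large dyadic $r$ this gives $P(R\ge r)\le P(2^{-l_0}r\le R<r)$, so $r^{d+1}P(R\ge r)\le Cv(r)$. It follows that $v(2^lr)\le C2^{l(1-\delta)}v(r)$. For a large fixed $l$ this is at most $2^{l-1}v(r)$, whence $D_{n+1}\le2^lD_n$.

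\subsection{Consequences of Theorem \ref{main}}

\begin{proof}[Proof of Corollary \ref{power}]
Since $h_n>t$ exactly when $2^nD_n^dP(\tau>t)>1$, we have for $s>0$
\begin{equation}\label{layer}
\sum_na_n^s=\int_0^\infty st^{s-1}\sum_{n:\,2^nD_n^dP(\tau>t)>1}2^{-ns}\,dt .
\end{equation}
If $P(R\ge r)\asymp r^{-d-\alpha}$, the sum of $b_i$ over a long enough fixed window starting at $j$ is comparable to $2^{j(1-\alpha)}$.

In part 1, therefore, $v(r)\asymp r^{1-\alpha}$, $D_n\asymp2^{n/\alpha}$, and the blocks have bounded length. Apply \eqref{layer} with $s=1$. In part 2, $D_n\asymp2^n$ and $\sum\sigma_n^2<\infty$, so there are finitely many blocks. Apply \eqref{layer} with $s=q$.

In part 3, $V_n\asymp n^{(d+1)/2}$. The block containing $n$ has length comparable to $n^{(d+1)/(d+2)}$, and $a_n\asymp n^{d/2-\kappa/(d+1)}$. As $1/q-1=-d/(2d+2)$, we get $\Sigma\asymp\sum_{n\ge1}a_nn^{-d/(2d+4)}$, and the claim follows.
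\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
For stability we may assume $\alpha=d/\beta<1$. Fix $0<\delta<\min(\alpha,1-\alpha)$ and put
\[
x_j=\sup_{i\ge0}2^{-\delta|i-j|}\,2^{i(d+\alpha)}P(R\ge2^i).
\]
This sequence is summable by \eqref{mom}. Add independent jobs with $\tau=0$, so that radii in $[2^j,2^{j+1})$ arrive at rate exactly $\lambda x_j2^{-j(d+\alpha)}$. This increases the workload and multiplies the total rate by a constant, so it suffices to treat the new law.

Now $v(2^j)\asymp b_j\asymp x_j2^{j(1-\alpha)}$. Since $2^{j\alpha}/x_j$ grows geometrically, (D) holds, and $2^{-n}D_n^\alpha\asymp x_{\log D_n}$ is summable. By \eqref{quant}, $\sum h_n^{1+\beta}2^{-n}D_n^{-d}\le2\E\tau^{1+\beta}$. Because $\alpha\beta=d$,
\[
a_n=\big(h_n^{1+\beta}2^{-n}D_n^{-d}\big)^{1/(1+\beta)}\big(2^{-n}D_n^\alpha\big)^{\beta/(1+\beta)} .
\]
H\"older's inequality gives $\Sigma\le\sum a_n<\infty$.

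Conversely, if $\beta\le d$, take $R\equiv1$ and $P(\tau>t)\asymp t^{-d-1}(\log t)^{-(d+2)/2}$. If $\beta>d$ and $\alpha\beta<d$, take tails $r^{-d-\alpha'}$ and $t^{-1-\beta'}$ with $\alpha'>\alpha$, $\beta'>\beta$ and $\alpha'\beta'=d$. Both laws satisfy \eqref{mom}, and both are unstable by Corollary \ref{power}.
\end{proof}

\section{Growth Estimates, and Reduction of Theorem \ref{main}}

In sections 3--6 we assume (D), and constants depend only on $d$ and the law of $R$.

\subsection{Growth Estimates}

A \emph{loop} on an interval with integer ends follows an admissible path from the origin during the first half of the interval, and retraces it backwards during the second half. The second half need not be admissible. A \emph{tour} is a finite concatenation of loops, taken right-continuous. Let $\widehat M(s,t)$ be the supremum of the loads of tours on $[s,t]$.

\begin{proposition}\label{upper}
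There are constants $\lambda>0$ and $C$ such that, if $\Sigma<\infty$, then for all $N$
\[
P\big(\widehat M(0,2^N)\le C\Sigma\,2^N\big)\ge1/2 .
\]
\end{proposition}

For the lower estimate, run the system at rate $3\lambda$ and split it into three independent copies of rate $\lambda$. We call their jobs \emph{carriers}, \emph{brakes} and \emph{prizes}. A carrier or brake has \emph{class} $n$ if $D_n\le R<D_{n+1}$. A prize has class $n$ if it satisfies the event in \eqref{quant}.

\begin{proposition}\label{lower}
Given $c_0>0$, there are constants $\lambda,c,C>0$ with the following property. Let $n_-<n_0\le n_1$ satisfy
\[
V_{n_0}=V_{n_1},\qquad v(D_{n_0})\ge(1+c_0)\,v(D_{n_-}),
\]
and put $S=[n_0,n_1]$ and $\theta=2^{n_1+9}$. From the jobs of classes in $[n_-,n_1]$ arriving in $[0,\theta]$, and independent randomness, one can build an admissible path on $[0,\theta]$ from the origin to the origin, and select prizes that it meets, so that:
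\begin{enumerate}
\item there are at most $C\theta2^{-n_-}$ jumps and selected prizes;
\item the expected total service time of the selected prizes is at least $c\,\theta\sum_ma(J_m\cap S)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{main} given Propositions \ref{upper} and \ref{lower}}

The array $\widehat M$ is stationary, ergodic and superadditive. At the rate of Proposition \ref{upper}, its Kingman limit is at most $C\Sigma$. Since $M(t)\le\widehat M(0,2\lceil t\rceil)$, time scaling and \eqref{tight} give $\lambda_c\ge c/\Sigma$.

For the other bound it suffices to show $\sup_t\E M(t)/t\ge c\Sigma$ at one fixed rate. As $h_n$ is nondecreasing, omitting a fixed number of initial scales changes $\Sigma$ by a bounded factor. If $(V_n)$ is bounded, it is eventually constant. We then apply Proposition \ref{lower} with $n_-=0$, a large fixed $n_0$, and $n_1\to\infty$.

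Suppose $V_n\to\infty$. For each $i\ge2$ such that $S_i=\{n:V_n=2^i\}$ is nonempty, write $S_i=[n_0(i),n_1(i)]$ and let $n_-(i)=\max\{n:V_n\le2^{i-2}\}$. Proposition \ref{lower} applies with $c_0=1$; call its duration $\theta_i$. The numbers $\Sigma_i=\sum_ma(J_m\cap S_i)$ have sum at least $c\Sigma$. By (D),
\[
n_-(i)-n_1(i')\ge c(i-i')\quad\text{when $i-i'$ is large.}
\]
Fix a large $K$ and a finite set of indices $i$ congruent modulo $K$. They use disjoint classes of jobs, which are independent.

Let $t$ be the largest $\theta_i$, and start from the constant path on $[0,t]$. Take the indices in decreasing order. At index $i'$, divide $[0,t]$ into slots of length $\theta_{i'}$. In each slot containing no jump or selected prize so far, insert the path of Proposition \ref{lower}, based at the current position. The fraction of slots excluded is at most
\[
C\sum_{i>i'}2^{n_1(i')-n_-(i)}\le C\sum_{l\ge1}2^{-cKl}\le\tfrac12 .
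\]
The final path is admissible and meets all selected prizes, so $\E M(t)\ge ct\sum_i\Sigma_i$. Some residue class modulo $K$ carries at least a fraction $1/K$ of the full sum. This completes the proof. \qed

\section{Coverings and Spatial Growth}

For a sequence $x=(x_n)_{n\ge0}$ and $s\in\{1,2\}$, put
\[
[x]_s=\sup_m\Big(\sum_{n\in J_m}|x_n|^s\Big)^{1/s}.
\]
Then $\sup|x_n|\le[x]_2\le[x]_1$. A shift by $l$ increases either norm by a factor at most $1+|l|$. Hence convolution with an exponentially decaying kernel is bounded in both norms.

\subsection{Covering a Path}

Let $t=2^N$, and let $\gamma:[0,t]\to[-D_N,D_N]^d$ be Lipschitz or a right-continuous step function. For $n\le N$, let $F_n$ be the largest number of disjoint intervals $(s,s']$ with $s'-s\le2^n$ and $|\gamma(s')-\gamma(s)|\ge D_n$. Put $\phi_n=2^{n-N}F_n$. Sequences attached to $\gamma$ are zero for $n>N$, and $|E|$ denotes time-space volume.

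\begin{lemma}\label{cover}
For each $n\le N$ there is a deterministic countable family $\mathcal E_n$ of finite unions of $n$-cells, with numbers $\len(E)\ge0$ satisfying $\sum_{E\in\mathcal E_n}e^{-\len(E)}\le1$, such that the following holds. For every $\gamma$ as above there are $E_n\in\mathcal E_n$ containing its graph over $[0,t)$, with
\[
|E_n|\le CtD_n^d(1+\phi_n),\qquad [\ell]_2\le C(1+[\phi]_1),\quad\text{where }\ell_n=2^{n-N}\len(E_n).
\]
The same is true with $D_n$ replaced by $2^n$ and with a single block.
\end{lemma}

\begin{proof}
We use only that $2\le D_{n+1}/D_n\le C$ and that $V_n$ varies by a bounded factor on each block. For a dyadic interval $I\subset[0,t]$, let $\dev(I)$ be the uniform distance on $I$ between $\gamma$ and its chord, and $\md(I)$ their distance at the midpoint.

\emph{Step 1: the sets.} Starting from $[0,t]$, bisect $I$ whenever $|I|>2^n$ and $\dev(I)>D_n$. Record the resulting tree, and the grid cube of side $D_n$ containing $\gamma$ at each endpoint. In an interval $I$ of length $2^n$, define \emph{exit times}: $s_0=\min I$, and $s_{i+1}$ is the first later time in $I$ at which $|\gamma-\gamma(s_i)|\ge D_n$. If $I$ is a final interval with $\dev(I)>D_n$, record also the cubes containing the points $\gamma(s_i)$.

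Over a final interval with $\dev(I)\le D_n$, take the cells that come within spatial distance $2D_n$ of the time-space segment joining the two recorded cube centers. Over any other final interval, take the cells within $2D_n$ of one of its recorded centers. Their union $E_n$ is determined by the record and contains the graph. Each of its cells is within $4D_n$ of the range of $\gamma$ over the closed time interval of that cell. These ranges are covered by balls of radius $D_n$ around the exit points, which number at most $2^{N-n}+F_n$. This gives the bound on $|E_n|$.

\emph{Step 2: the code.} Write the record in a binary prefix code, spending at most $C\log(2+|z|)$ bits on a vector $z\in\Z^d$. Let $\len(E)$ be the length of the shortest word producing $E$. Kraft's inequality gives $\sum e^{-\len(E)}\le1$.

The two ends of $[0,t]$ cost $C(1+N-n)$ bits. A bisection is coded relative to the chord and costs at most $C\,\#\{i\in[n,N]:\dev(I)>D_i\}$. An exit is coded relative to the previous one and costs at most $C$ times the number of $i\in[n,N]$ for which its displacement is at least $D_i$. For each $k\le i$, at most $F_i$ dyadic intervals of length $2^k$ have $\dev(I)>D_i$. So if
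\[
g_i=2^{i-N}\#\{I\text{ dyadic}:|I|>2^i,\ \dev(I)>D_i\},
\]
then
\[
\ell_n\le C2^{n-N}(1+N-n)+C\sum_{i\ge n}2^{n-i}\big(g_i+(1+i-n)\phi_i\big).
\]
It remains to prove $[g]_2^2\le C(1+[\phi]_1)$.

\emph{Step 3: the square function.} Write $\langle\cdot\rangle_n$ for the average over dyadic intervals of length $2^n$, and set
\[
x_n^2=\big\langle(1\wedge \md/D_n)^2\big\rangle_n,\qquad y_n^2=\big\langle(1\wedge \dev/D_n)^2\big\rangle_n .
\]
Call such an interval \emph{calm} if all increments of $\gamma$ in it are smaller than $D_n$. The fraction that are not calm is at most $\phi_n$.

Fix a block $J$ and let $V=\sup_JV_n$. Put $\Psi(I)=\min(|u(I)|_2^2/V^2,4d)$, where $u(I)$ is the slope of the chord. If $n\in J\cap[1,N]$ and $I$ is calm, with halves $I',I''$, the truncation at $4d$ has no effect. Then
\[
\tfrac12\big(\Psi(I')+\Psi(I'')\big)-\Psi(I)=|u(I')-u(I)|_2^2/V^2\ge c\,(\md(I)/D_n)^2 .
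\]
Hence $x_n^2\le C(\langle\Psi\rangle_{n-1}-\langle\Psi\rangle_n)+C'\phi_n$. Summing over $J$ gives $[x]_2^2\le C(1+[\phi]_1)$.

Next, $\dev(I)\le\md(I)+\max(\dev(I'),\dev(I''))$. Treating separately the intervals with a half that is not calm, and using $D_n\ge2D_{n-1}$, we get
\[
y_n\le x_n+2^{-1/2}y_{n-1}+(2\phi_{n-1})^{1/2}.
\]
So $[y]_2^2\le C(1+[\phi]_1)$ as well.

By Chebyshev's inequality, $g_n\le\sum_{k>n}2^{n-k}\min\{1,(y_kD_k/D_n)^2\}$. For $n\in J$, the terms with $k\notin J$ contribute at most $2^{n-\sup J}$. For $k\in J$ we have $D_k/D_n\le C2^{k-n}$. Round each nonzero $y_k$ up to a power of two, $\bar y_k=2^{i(k)-k}$. The $k$th term is then at most $C\bar y_k2^{-|n-i(k)|}$. The $\bar y_k$ with a given value of $i(k)$ are distinct powers of two. Young's inequality therefore gives
\[
\sum_{n\in J}g_n^2\le C+C\sum_i\Big(\sum_{k\in J:\,i(k)=i}\bar y_k\Big)^2\le C+C\sum_{k\in J}y_k^2 .\qedhere
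\]
\end{proof}

We apply the lemma through a union bound. Suppose that counts $X(E)$ satisfy
\begin{equation}\label{tail}
P(X(E)\ge j)\le\exp(6\mu(E)-j),\qquad j=0,1,\dots
\end{equation}
This holds for Poisson variables, and for sums of independent indicators, of mean at most $\mu(E)$. Then for $z\ge0$, outside an event of probability $e^{-z}$,
\begin{equation}\label{union}
X(E)\le6\mu(E)+\len(E)+z\qquad\text{for all }E\in\mathcal E_n .
\end{equation}

\subsection{Fast Crossings}

Here and in section 5 we assume $\Sigma<\infty$. For $n\in J_m$ put $\xi_n=(a_n/a(J_m))^{q/2}$, with $0/0=0$. Let $\delta=1/(2d+4)$ and
\[
\zeta_n=\min\Big\{1,\ \sup_i2^{-\delta|i-n|}\big(\sigma_i+\xi_i+\mathbf 1_{\{i=0\}}\big)\Big\}.
\]
Then $\zeta_0=1$, $|\log(\zeta_{n+1}/\zeta_n)|\le\delta$, and
\begin{equation}\label{zeta}
[\zeta]_2\le C,\qquad \epsilon_i\le C2^{|i-n|/2}\zeta_n^{d+2},\qquad a_n\le a(J_m)\,\zeta_n^{(d+2)/(d+1)}\quad(n\in J_m).
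\end{equation}
An \emph{$n$-crossing} is an admissible path of duration at most $2^n$ whose ends are at least $D_n/4$ apart. Let $\pi_n$ be the probability that an $n$-crossing starts in a given $n$-cell.

\begin{lemma}\label{cross}
For small $\lambda$ and all $n$, we have $\pi_n\le C\lambda\zeta_n^{d+2}$.
\end{lemma}

\begin{proof}
Cover the sites of $[0,D_n)^d$ by boundedly many sets $Q$ of diameter at most $D_n/8$. It suffices to bound the probability that a path starting in $Q$ at time $0$ reaches distance $D_n/8$ from $Q$ by time $2^{n+1}$. Only bases meeting $[-D_n,2D_n]^d$ matter. The probability that one of radius at least $D_n$ arrives by that time is at most $C\lambda\sum_{i\ge n}2^{n-i}\epsilon_i\le C\lambda\zeta_n^{d+2}$. So we keep only the finitely many such bases $B$ with radius $r_B\in[1,D_n)$.

The set reached from $Q$ is a Markov chain, in which each base $B$ meeting the current set is added at rate $\lambda P(R=r_B)$. By lack of memory, it can be realized with independent exponential variables $w_B$ of these rates: $B$ is added a time $w_B$ after it is first touched. On our event there is a sequence of distinct bases, the first meeting $Q$ and each meeting the next, with $\sum w_B\le2^{n+1}$ and $\sum r_B\ge D_n/16$. Truncate it so that also $\sum r_B<2D_n$.

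Call $B$ \emph{quick} if $w_B\le64r_B/V_n$. The bases of the sequence that are not quick have total radius at most $D_n/32$. If $X_j$ counts its quick bases with radius in $[2^j,2^{j+1})$, it follows that
\begin{equation}\label{quick}
\sum_j2^jX_j\ge D_n/64 .
\end{equation}

Put $2^N=8D_n$. Traverse the polygon through the centers at speed $1/2$, and stop at its end. Apply Lemma \ref{cover} with scales $2^k$ and a single block. Here $\phi=0$, so $\sum\ell_k^2\le C$. The mean number of quick bases of size $j$ centered at a site is at most $2^{-jd}y_j^{d+1}$, where
\[
y_j=(128\lambda b_j/V_n)^{1/(d+1)},\qquad \sum_{2^j<D_n}y_j^2\le(128\lambda)^p .
\]
We may ignore those $j$ with $b_j=0$. Let $k(j)=\min\{N,j+\lfloor\log(1/y_j)\rfloor\}$ and $z_j=2^{(N-j)/2}$. Count the quick bases of size $j$ centered in the spatial projection of $E\in\mathcal E_{k(j)}$, which has at most $2^{-k(j)}|E|$ sites. By \eqref{union}, outside probability $e^{-z_j}$ every such sequence satisfies
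\begin{equation}\label{xj}
2^{j-N}X_j\le Cy_j^2+2^{j-k(j)}\ell_{k(j)}+2^{j-N}z_j .
\end{equation}
Sum over $j\le N-K$. For each value of $k(j)$, the factors $2^{j-k(j)}$ are distinct powers of two. By Cauchy--Schwarz, the middle terms therefore total at most $C(\sum_j4^{j-k(j)})^{1/2}\le C(\lambda^{p/2}+2^{-K})$. The whole sum is at most $C(\lambda^{p/2}+2^{-K/2})$.

Fix $K$ large and let $\lambda$ be small. Then \eqref{quick} forces either a quick base with $j>N-K$, or a failure of \eqref{xj} for some $j\le N-K$. Let $m_j$ be the mean total number of quick bases of size $j$. If $D_i\le2^j<D_{i+1}$, then $b_j/V_n\le C\epsilon_i$ and $n-i\le N-j$. So \eqref{zeta} gives
\[
m_j\le C\lambda2^{(N-j)d}\,b_j/V_n\le C\lambda2^{(N-j)(d+1)}\zeta_n^{d+2}.
\]
A failure of \eqref{xj} requires two quick bases of size $j$. Its probability is thus at most $\min(m_j^2,e^{-z_j})\le m_je^{-z_j/2}$. The total probability is at most $C\sum_jm_je^{-z_j/2}\le C\lambda\zeta_n^{d+2}$.
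\end{proof}

\subsection{Travel Times}

We now work in the setting of Proposition \ref{lower}, with $V=V_{n_0}$ and $\rho=2^{n_-}/\lambda$. A \emph{leg} is a time-space segment from $(s,x)$ to $(s+\Delta,y)$, where $x,y\in\R^d$, $\Delta\ge2^{n_0}$ and $|y-x|_2\le V\Delta$. It is \emph{passable} if some admissible path on $[s,s+\Delta]$ goes from $\lfloor x\rfloor$ to $\lfloor y\rfloor$, jumps only by carriers of classes in $[n_-,n_0)$, and rests for at least $\rho$ after each jump.

\begin{lemma}\label{travel}
For large $\lambda$, a given leg fails to be passable with probability at most $C\lambda^{-2}2^{n_0}/\Delta$.
\end{lemma}

\begin{proof}
We first bound mean travel times, and by time scaling take $\lambda=1$. The sum of $b_j^p$ over $D_{n_-}\le2^j<D_{n_0}$ is at least $cV^p$. Fix a large $K$, and keep the nonzero terms in a residue class modulo $K$ carrying at least a fraction $1/K$ of the sum. Call their indices $j_1<j_2<\cdots$. With a small $\kappa>0$, put
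\[
r_i=2^{j_i},\qquad w_i=\kappa\Big(\sum_{l\le i}b_{j_l}^p\Big)^{1/p}.
\]
If $D_n\le r_i<D_{n+1}$, then $w_i\le\kappa V_{n+1}$. Hence $\rho\le C\kappa r_i/w_i$.

Let $T_i(x,y)$ be the least time needed to go from $\lfloor x\rfloor$ to $\lfloor y\rfloor$, rests included, using carriers with radii in $[r_l,2r_l)$ for $l\le i$. It is a stopping time, so its mean satisfies the triangle inequality. We prove by induction that
\begin{equation}\label{mean}
\E T_i(x,y)\le(|x-y|_2+2r_i)/w_i .
\end{equation}
Write $r=r_i$, $b=b_{j_i}$, $s^2=(\kappa b/w_i)^p$ and $L=r/((d+1)s^2)$.

Suppose $L<4r$, which includes the case $i=1$. Then $1/b\le C\kappa/w_i$. Two sites at distance at most $r$ are covered together at rate at least $b/r$. Taking steps of this size gives $\E T_i\le(|x-y|_2+2r)(1/b+\rho/r)$, which proves \eqref{mean} for small $\kappa$.

Suppose $L\ge4r$. Then $w=w_{i-1}$ satisfies
\begin{equation}\label{ww}
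w=w_i(1-s^2)^{1/p}\ge w_i\big(1-r/(2L)\big).
\end{equation}
First let $y=x+Lu$ with $|u|_2=1$. Consider the sites $z$ with $(z-x)\cdot u\in[L/4,L/2]$ that lie within Euclidean distance $\sqrt{rL}/10$ of the segment. Since $r\ge2^K$, there are at least $cr^ds^{-d-1}$ of them. For each one,
\[
|x-z|_2+|z+ru-y|_2\le L-r+r/25 .
\]
Call $z$ \emph{ready} if a carrier with radius in $[r,2r)$ and center $z$ arrives within time $r/(10w)$ after $T_{i-1}(x,z)$. Given the smaller carriers, these events are independent and have a fixed probability. So the set of ready sites is independent of the smaller carriers. It is empty with probability at most $\exp(-cs^{-d-1}b/w)\le e^{-c/\kappa}$.

If it is nonempty, let $z$ be its first site in a fixed order. Travel to $z$, jump to $\lfloor z+ru\rfloor$, and leave for $y$ at time $T_{i-1}(x,z)+r/(10w)+\rho$. By induction, the conditional mean time is at most
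\[
(L-r+r/25+4r_{i-1}+r/10)/w+\rho\le(L-3r/4)/w .
\]
If it is empty, travel directly, in mean time at most $(L+r)/w$. For small $\kappa$ we obtain $\E T_i(x,y)\le(L-r/2)/w\le L/w_i$, by \eqref{ww}.

A general segment consists of pieces of length $L$ and a remainder of length $L'<L$. The remainder costs at most $(L'+2r_{i-1})/w\le(L'+2r)/w_i$, again by \eqref{ww}. This proves \eqref{mean}.

The last $w_i$ is at least $cV$. So at rate $\lambda$, a distance at most $D_{n_0}$ takes mean time at most $C2^{n_0}/\lambda$. By Markov's inequality and repeated attempts in disjoint time intervals, this time has an exponential tail on that scale. Its variance is therefore at most $C(2^{n_0}/\lambda)^2$. A leg is traversed in $\lceil\Delta2^{-n_0}\rceil$ such steps, whose times are independent. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Proof of the Upper Growth Estimate}

We prove Proposition \ref{upper}. Let
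\[
k^+(n)=n+\lceil\log(1/\zeta_n)\rceil,\qquad k^-(n)=n-\Big\lceil\frac{\log(1/\zeta_n)}{d+1}\Big\rceil\ge0 .
\]
As $\log\zeta_n$ has increments at most $\delta\le1/6$, both maps are at most two-to-one. Also $\sigma_i\le C2^{\delta|i-n|}\zeta_n$, so the sum of $\sigma_i^2$ over $[k^-(n),k^+(n)]$ is bounded. This interval therefore meets boundedly many blocks. With \eqref{speed} we obtain
\begin{equation}\label{shift}
[x_{k^\pm(\cdot)}]_2\le C[x]_2\quad\text{for every sequence $x$},\qquad D_{k^+(n)}\le CD_n/\zeta_n .
\end{equation}

Put $t=2^N$, $\Lambda=[0,t)\times[-D_N,D_N)^d$ and $z_n=10+N-n$. By Lemma \ref{cross} and a first moment bound, the following hold outside probability $C\lambda$:
\begin{itemize}
\item no $N$-crossing starts in the cell containing $(0,0)$, so every tour stays in $\Lambda$;
\item every job whose base meets $\Lambda$ at its arrival has $R<D_{N+1}$ and $\tau\le h_N$.
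\end{itemize}
We apply \eqref{union} at most three times for each $n\le N$, with $z=z_n$. For small $\lambda$, all exceptional events together have probability below $1/2$. We work outside them and fix any tour, with its sets $E_k$ from Lemma \ref{cover}. For $k>N$ we use the single set $E_k=\Lambda$, with $\len(\Lambda)=0$.

\subsection{Counting Crossings}

Consider an interval counted by $F_n$. Complete loops contribute nothing to its displacement, so the displacement comes from at most four half-loops. One of them contributes at least $D_n/4$. Reflect these pieces into the first halves if most of them lie in second halves. We find at least $F_n/2$ $n$-crossings that start on the graph of the tour and use disjoint sets of jobs.

Let $X(E)$ be the largest number of $n$-crossings that start in $E$ and use disjoint sets of jobs. If $E$ consists of $m$ $n$-cells, the BK inequality gives, for small $\lambda$,
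\[
\sum_je^jP(X(E)\ge j)\le(1-e\pi_n)^{-m}\le e^{6m\pi_n}.
\]
So \eqref{tail} holds with $\mu(E)=\pi_n|E|2^{-n}D_n^{-d}$. Apply \eqref{union} at scale $k=k^+(n)+K$, where $K\ge1$. By Lemma \ref{cross} and \eqref{shift},
\begin{align*}
\phi_n&\le C\pi_n(D_k/D_n)^d(1+\phi_k)+2^{n-k+1}\ell_k+2^{n-N+1}z_n\\
&\le C^K\lambda\,\zeta_n^2(1+[\phi]_1)+2^{1-K}\zeta_n\,\ell_{k^+(n)+K}+2^{n-N+1}z_n .
\end{align*}
Sum over a block, and use Cauchy--Schwarz, \eqref{shift} and Lemma \ref{cover}. This gives
\[
[\phi]_1\le C+\big(C^K\lambda+CK2^{-K}\big)(1+[\phi]_1).
\]
A tour has finitely many jumps, so $[\phi]_1<\infty$. Choosing $K$ large and then $\lambda$ small, we conclude that
\begin{equation}\label{apriori}
[\phi]_1\le C,\qquad[\ell]_2\le C,\qquad|E_k|\le CtD_k^d .
\end{equation}

\subsection{Counting Jobs}

Let $Y_i$ be the number of jobs with $D_i\le R<D_{i+1}$ met by the tour. For $E\in\mathcal E_i$, the number of such jobs whose base meets $E$ at arrival is Poisson, of mean at most $C|E|\epsilon_i2^{-i}D_i^{-d}$. By \eqref{union} and \eqref{apriori}, $Y_i\le Ct2^{-i}(\epsilon_i+\ell_i)+z_i$ for $i\le N$. Hence
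\[
\sum_{i\ge k}Y_i\le Ct2^{-k}\ell_k^*,\qquad\text{where }\ \ell_k^*=\sum_{i=k}^N2^{k-i}\big(\epsilon_i+\ell_i+2^{i-N}z_i\big),\quad[\ell^*]_2\le C .
\]

Now let $1\le n\le N$ and $k=k^-(n)$. For $E\in\mathcal E_k$, the jobs with $h_{n-1}<\tau\le h_n$ and $R<D_k$ whose base meets $E$ at arrival have a Poisson count of mean at most $C|E|2^{-n}D_n^{-d}$. Apply \eqref{union}, note that $D_k/D_n\le2^{k-n}$ and $z_n\le z_k$, and add all the jobs met with $R\ge D_k$. The number of jobs with $h_{n-1}<\tau\le h_n$ met by the tour is then at most
\[
Ct2^{-n}\Big(\zeta_n^{d/(d+1)}+\zeta_n^{-1/(d+1)}\ell^*_{k^-(n)}\Big).
\]
Multiply by $h_n$ and sum, recalling that $h_0=0$. By \eqref{zeta} and \eqref{shift}, the load is at most
\[
Ct\sum_ma(J_m)\sum_{n\in J_m}\big(\zeta_n^2+\zeta_n\ell^*_{k^-(n)}\big)\le Ct\,\Sigma .
\]
This proves Proposition \ref{upper}. \qed

\section{Proof of the Lower Growth Estimate}

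We prove Proposition \ref{lower}. We first plan a route made of legs, using only brakes and prizes, and then follow it using carriers. Note that $D_n=2^nV$ for $n\in S$.

\subsection{Assigning Classes to Stages}

Let $J$ range over the nonempty sets $J_m\cap S$. In this section $\xi_n=(a_n/a(J))^{q/2}$ for $n\in J$. For $n\in S$, assign
\begin{itemize}
\item brakes of class $n$, if $\sigma_n>0$, to the least $k\equiv0\pmod4$ with $2^k\ge2^{n+2}\max(1,\sigma_n^{-2})$;
\item prizes of class $n$, if $a_n>0$, to the least $k\equiv2\pmod4$ with $2^k\ge2^{n+2}\xi_n^{-d/(d+1)}$.
\end{itemize}
We call $k$ the \emph{stage}. For a brake class, $2^{n-k}\asymp\sigma_n^2$. For a prize class, $2^{n-k}\asymp\xi_n^{d/(d+1)}$ and $h_n2^{-k}\asymp a(J)\xi_n^2$.

Discard a class $n\in J$ if its stage exceeds $\max J+8$. For such a class $\sigma_n^2$, respectively $\xi_n^2$, is below $2^{n-\max J-3}$. So $\sum_J\sigma_n^2$ and $\sum_J\xi_n^2$ each lose at most $1/4$. At each stage, keep only one of the remaining classes: the one with the largest $\sigma_n$, respectively the largest $h_n$. The classes at one stage come from at most nine sets $J$. Within each $J$, their values of $\sigma_n^2$ or $\xi_n^2$ are comparable to distinct terms of a geometric sequence. So this selection loses only a constant factor.

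If stage $k$ keeps brake class $n$, put $\varsigma_k^2=2^{n-k-1}\le1/8$. If it keeps prize class $n$, put $\bar\xi_k=\xi_n$ and $\bar h_k=h_n$. Otherwise these numbers are zero. Then, for every interval $I$ of integers,
\begin{equation}\label{stages}
\sum_k\bar h_k2^{-k}\ge c\sum_Ja(J),\qquad\sum_{k\in I}\bar\xi_k^2\le C+C\sum_{k\in I}\varsigma_k^2 .
\end{equation}
To see the second inequality, suppose that $I$ meets $m$ of the intervals $[\min J,\max J+8]$. Its left side is then at most $m$. All but boundedly many of these intervals lie in $I$ and come from complete blocks, for which $\sum_J\sigma_n^2\ge1$.

\subsection{Planning the Route}

Add to the center of each job an independent uniform point of $[0,1)^d$, so that the centers form Poisson processes in $\R_+\times\R^d$. Write the velocity of a leg as $Vu$, and put $\eta=1-|u|_2^2$. We shall keep $\eta>0$.

Start with the single leg from $(0,0)$ to $(\theta,0)$. Take the even $k\in[n_0+2,n_1+8]$ in decreasing order. At stage $k$, first cut each leg into at most eight equal pieces with durations in $[2^k,2^{k+1}]$. If the stage has a class, each piece may then be replaced by two legs, split at a time in its middle third. The resulting durations lie in $[2^k/3,2^{k+1}]$, so the procedure can continue. Each class of brakes or prizes is examined at one stage only, and is thus independent of the route built before that stage.

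Consider a piece starting at $(s_0,x)$, with duration $\Delta$ and velocity $Vu$. Fix a time in it, and let $\eta'$ be the value of $\eta$ at that time after the stage.

\emph{Brake stage.} Write $\varsigma=\varsigma_k$ and $\varrho=\eta+\varsigma^2$, and let
\[
Z=\{z\in\R^d:|z|_2\le\varsigma/24,\ |z\cdot u|\le\varsigma\varrho/24\}.
\]
This symmetric set has volume at least $c\varsigma^d\varrho$. Look for brakes of the assigned class $n$ that arrive at a time $s$ in the middle third, with center
\[
y=x+(1-\varsigma^2)(s-s_0)Vu+\Delta Vz,\qquad z\in Z .
\]
Their mean number is at least $c\lambda\epsilon_n2^{(k-n)(d+1)}\varsigma^d\varrho\ge c\lambda\varrho$. For large $\lambda$, one exists with probability at least $\varrho/4$. Using an extra coin, we act with probability exactly $\varrho/4$, and choose one of these brakes uniformly.

The route then runs straight to $(s,y)$, jumps by $\varsigma^2\Delta Vu$, and runs straight to the old endpoint. The jump has size at most $2^nV=D_n$, so the brake permits it, also after taking integer parts. Each new velocity has the form $V((1-\varsigma^2)u+\vartheta z)$, where $|\vartheta|\le3$ and $\vartheta$ is determined by $s$. Moreover $z$ is uniform in $Z$ and independent of $s$. Expanding the square gives
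\[
\eta'\ge\bar\eta-Y,\qquad\bar\eta=\eta+\varsigma^2(\tfrac12-\eta)\in[\varrho/2,\varrho],
\]
where $Y$ is symmetric and $|Y|\le\varsigma\bar\eta/2$. So $\eta'>0$, and given that we act, $1/\eta'$ has mean at most $(1+\varsigma^2)/\bar\eta$. Conditionally on the earlier stages, therefore,
\begin{equation}\label{brake}
\E\frac1{\eta'}-\frac1\eta\le\frac\varrho4\Big(\frac{1+\varsigma^2}{\bar\eta}-\frac1\eta\Big)
=\frac{\varrho\varsigma^2}{4\bar\eta}\Big(2-\frac1{2\eta}\Big)\le\varsigma_k^2\Big(1-\frac1{8\eta}\Big).
\end{equation}

\emph{Prize stage.} Let $\eta_0>0$ be a constant chosen below. If $\eta<\eta_0$, do nothing. Otherwise look for prizes of the assigned class $n$ that arrive at a time $s$ in the middle third, with center
\[
x+(s-s_0)Vu+\Delta Vz,\qquad|z|_2\le\kappa\bar\xi_k .
\]
If there are any, choose one uniformly and reroute through it. The new velocities have the form $V(u+\vartheta z)$ as above. If $\kappa$ is small in terms of $\eta_0$, then $\eta'>0$, and Taylor's formula and the symmetry of $z$ give
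\begin{equation}\label{prize}
\E\frac1{\eta'}-\frac1\eta\le\bar\xi_k^2 .
\end{equation}
The mean number of such prizes is at least $c\lambda\kappa^d2^{(k-n)(d+1)}\xi_n^d\ge c\lambda\kappa^d$. For large $\lambda$, one exists with probability at least $1/2$.

Now fix a time in $[0,\theta]$. By \eqref{brake} and \eqref{prize}, after stage $k$ the value of $\eta$ at that time satisfies
\[
\E\frac1\eta\le8+\sum_{l\ge k}\bar\xi_l^2\exp\Big(-\frac18\sum_{k\le i<l}\varsigma_i^2\Big)\le C_1 .
\]
For the last step, group the indices $l$ by the integer part of the inner sum and use \eqref{stages}. The constant $C_1$ does not depend on $\eta_0$ or $\lambda$. Take $\eta_0=1/(2C_1)$. At each prize stage, the pieces with $\eta\ge\eta_0$ then have expected total duration at least $\theta/2$. So stage $k$ adds at least $\theta2^{-k-3}$ prizes on average. By \eqref{stages}, the prizes on the route have expected total service time at least $c\theta\sum_Ja(J)$.

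\subsection{Following the Route}

The legs present after the successive stages form a tree, in which each leg has at most $16$ children. The root is passable, by staying at the origin. Define a path for each passable leg recursively. If the leg has children and all of them are passable, concatenate their paths, making the brake jumps and selecting the prizes between them. Otherwise use a path given by the definition of passability.

The path of the root is admissible. It has at most $\theta/\rho=\lambda\theta2^{-n_-}$ carrier jumps, and at most $C\theta2^{-n_0}$ brakes and selected prizes. A prize on the route is selected unless, for some $k$, one of at most $16$ specified legs of stage $k$ is not passable. The route is independent of the carriers. By Lemma \ref{travel}, the conditional probability of this is at most $\sum_{k\ge n_0}C\lambda^{-2}2^{n_0-k}$, which is at most $1/2$ for large $\lambda$. This proves Proposition \ref{lower}. \qed

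\section{Behavior at the Edge $\alpha=0$}

We prove Theorem \ref{edge}; constants may now depend on the whole law. A \emph{chain} is a finite sequence of jobs, in order of arrival, in which consecutive bases intersect. Its \emph{trace} is the union of its bases, and its diameter is that of the trace. Its duration is the time from its first arrival to its last, and its load is the sum of its service times. The jobs met by an admissible path form a chain, and every chain can be followed by an admissible path. Put
\[
H_1=2,\qquad H_{k+1}=(2+k^{-2})H_k,\qquad\text{so that }2^k\le H_k\le C2^k .
\]

\subsection{Unstable Models}

Take $\lambda=1$ and write $\mu(r)=r^dP(R\ge r)$. Call $(t,h,r)$ \emph{good} if, with probability at least $1/2$, the jobs centered in a given cube of side $r$ during a time $t$ contain a chain of load at least $h$. Jobs with $R\ge r$ centered in the cube cover it, and arrive at rate $\mu(r)$.

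Fix $K$, and suppose that $(H_k,K2^k,r_k)$ is good. If $H_k\mu(r_k)\ge1$, wait for a covering job and then follow a chain. This gives $\E M(2H_k)\ge K2^k/4$, so $\sup_t\E M(t)/t\ge cK$. In this case we stop.

Otherwise, join two chains by a covering job arriving in a gap of length $H_k/k^2$. This succeeds with probability at least $H_k\mu(r_k)/(8k^2)$, independently in disjoint cubes. Hence $(H_{k+1},K2^{k+1},r_{k+1})$ is good for some $r_{k+1}\ge r_k$ with
\[
r_{k+1}^d\le\frac{Ck^2\,r_k^d}{H_k\mu(r_k)} .
\]
Since $K$ is arbitrary, it suffices by \eqref{tight} to find a starting triple for which we eventually stop.

Suppose we never stop, and write $d\log r_k=k^2z_k^2$. From $H_k\mu(r_k)<1$ we get $z_k\ge1/\chi$. The recursion gives $(k+1)^2z_{k+1}^2\le k^2z_k^2+\chi kz_k-k+O(\log k)$. By concavity of the square root,
\begin{equation}\label{flow}
(k+1)(z_{k+1}-z_k)\le\tfrac12\big(\chi-2z_k-1/z_k\big)+O(\log k/k).
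\end{equation}
If $\chi<\sqrt8$, start at any large $k_0$. A large enough $r_{k_0}$ gives a good triple, because $P(\tau>0)>0$. If $\sqrt8\le\chi<\chi_*$, choose $z^*>\sqrt\nu$ with $\inf_{z\le z^*}(2z+1/z)>\chi$. By the definition of $\nu$, there are arbitrarily large $k_0$ at which a single job provides a good triple with $z_{k_0}\le z^*$ and $r_{k_0}$ large.

In both cases the right side of \eqref{flow} stays below a negative constant. Then $z_k\to-\infty$, which is impossible. This proves part 2.

\subsection{Stable Models}

Now let $\mu(r)=2^{-\chi\sqrt{d\log r}}$. After decreasing $\chi$ slightly, we have $\E[R^d;R\ge r]\le C\mu(r)$, and we can fix $z>0$ with $z^2<\nu$ and $2z+1/z<\chi$.

\emph{Step 1: wide chains.} Let $\pi(r,t)$ be the probability that some chain in $[0,t]$ of diameter at least $r$ meets a given cube of side $r$. We claim that
\begin{equation}\label{gouere}
\pi(16r,t)\le C\pi(r,t/2)^2+C\lambda t\mu(r).
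\end{equation}
Start from a job meeting the cube, and add adjacent jobs of the chain until the diameter reaches $16r$. All these bases come within $16r$ of the cube. The second term bounds the probability that one of them has radius at least $r$. Otherwise they contain five disjoint consecutive subchains with diameters in $[r,3r)$. At most one of these straddles time $t/2$, and the BK inequality gives \eqref{gouere}.

For large $r$ we have $\mu(16r)\ge\mu(r)/2$. So for a small fixed $\varepsilon$ and small $\lambda$, the statement ``$\pi(r,t)\le\varepsilon t\mu(r)$ for all $t\le1/\mu(r)$'' passes from $r$ to $16r$. It holds at any fixed $r$ if $\lambda$ is small, since $\E R^d<\infty$. Hence, for small $\lambda$,
\begin{equation}\label{wide}
\pi(r,t)\le Ct\mu(r)\qquad(r\ge1,\ t>0).
\end{equation}

\emph{Step 2: piles.} Put $t_k=k^2H_k$, $m_1=1$ and $m_{k+1}=m_k+2k^{-2}$. The \emph{$k$-score} of a chain is its load minus $m_k$ times its duration. A \emph{$k$-pile} is a chain with duration at most $t_k$ and $k$-score at least $H_k$.

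Any chain with $(k+1)$-score at least $H_k$ contains a $k$-pile. This is clear if its duration is at most $t_k$. Otherwise cut its time span into equal intervals of length $s\in[t_k/2,t_k]$. One of them carries load at least $m_{k+1}s$, and so $k$-score at least $2k^{-2}s\ge H_k$.

Consider a $(k+1)$-pile whose service times are all at most $H_k/k^2$. Cut it after the shortest initial part with $(k+1)$-score at least $H_k$. That part has score at most $(1+k^{-2})H_k$, so the rest has score at least $H_k$. Both parts therefore contain $k$-piles.

\emph{Step 3: the density of piles.} Let $P_k(r)$ be the probability that a $k$-pile starts in $[0,t_k]$ and has its trace inside a given cube of side $r$. Let $x_k=\sup_rr^{-d}P_k(r)$ over dyadic $r$; then $x_k\le\lambda t_k$. For any dyadic $r_k\ge2$,
\begin{equation}\label{piles}
x_{k+1}\le Ct_kP(\tau>H_k/k^2)+Cx_k\Big(r_k^dx_k+t_k\sum_{l\ge0}\mu(2^lr_k)\Big).
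\end{equation}
Indeed, consider a $(k+1)$-pile in a cube of side $r$. The first term accounts for a service time above $H_k/k^2$. Otherwise split the pile as in Step 2.

If its diameter is below $r_k$, put $r'=\min(r,r_k)$. The pile lies in one of $C(r/r')^d$ cubes of side $2r'$, which then contains two disjoint $k$-piles. By the BK inequality this has probability at most $Cr^dr_k^dx_k^2$.

If its diameter is in $[r',2r')$ with $r'=2^lr_k\le r$, it lies in one of $C(r/r')^d$ cubes of side $4r'$. One part has diameter at least $r'/2$, and the other contains a $k$-pile. By the BK inequality and \eqref{wide}, this has probability at most $Cr^dx_kt_k\mu(r')$. This proves \eqref{piles}.

Take $r_k^d\asymp2^{z^2k^2-3z^2k}$. If $x_k\le2^{-z^2k^2}$, the bracket in \eqref{piles} is at most
\[
C2^{-3z^2k}+2^{(1-\chi z+o(1))k}=o\big(2^{-2z^2k}\big),
\]
because $\chi z-1>2z^2$. The first term of \eqref{piles} is $o(2^{-z^2(k+1)^2})$, because $z^2<\nu$. So the bound $x_k\le2^{-z^2k^2}$ passes from $k$ to $k+1$ for all $k\ge k_0$, with $k_0$ independent of small $\lambda$. Decrease $\lambda$ so that it holds at $k_0$.

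Finally, let $m=\sup m_k<\infty$. If $M(H_k)>(m+1)H_k$, there is a $k$-pile in $[0,t_k]$ whose trace contains the origin. It either has diameter at least $r_k$ or lies in a cube of side $2r_k$ about the origin. The probability of this is at most $C(t_k\mu(r_k)+r_k^dx_k)$, which is summable in $k$. By the Borel--Cantelli lemma, $\limsup M(t)/t\le3(m+1)$ almost surely. Time scaling and \eqref{tight} give stability, which proves part 1. \qed

\begin{thebibliography}{CDDD01}

\bibitem[BF11]{BF} Baccelli, F., Foss, S.: Poisson hail on a hot ground. J. Appl. Probab. \textbf{48A}, 343--366 (2011)

\bibitem[BSV26a]{BSVa} Baslingker, J., Spivak, D., Vir\'ag, B.: The shape function of last passage percolation up to constants. arXiv:2611.24319 (2026)

\bibitem[BSV26b]{BSVb} Baslingker, J., Spivak, D., Vir\'ag, B.: Sharp integral condition for linear growth of greedy lattice animals. arXiv:2611.24341 (2026)

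\bibitem[B96]{B} van den Berg, J.: A note on disjoint-occurrence inequalities for marked Poisson point processes. J. Appl. Probab. \textbf{33}, 420--426 (1996)

\bibitem[CDDD01]{CDDD} Cohen, A., Dahmen, W., Daubechies, I., DeVore, R.: Tree approximation and optimal encoding. Appl. Comput. Harmon. Anal. \textbf{11}, 192--226 (2001)

\bibitem[CGGK93]{CGGK} Cox, J.T., Gandolfi, A., Griffin, P., Kesten, H.: Greedy lattice animals I: upper bounds. Ann. Appl. Probab. \textbf{3}, 1151--1169 (1993)

\bibitem[FKM18]{FKM} Foss, S., Konstantopoulos, T., Mountford, T.: Power law condition for stability of Poisson hail. J. Theoret. Probab. \textbf{31}, 684--704 (2018)

\bibitem[GGN24]{GGN} Ganguly, S., Ginsburg, V., Nam, K.: Last passage percolation in hierarchical environments. arXiv:2411.08018 (2024)

\bibitem[G08]{G} Gou\'er\'e, J.-B.: Subcritical regimes in the Poisson Boolean model of continuum percolation. Ann. Probab. \textbf{36}, 1209--1220 (2008)

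\bibitem[GM08]{GM} Gou\'er\'e, J.-B., Marchand, R.: Continuous first-passage percolation and continuous greedy paths model: linear growth. Ann. Appl. Probab. \textbf{18}, 2300--2319 (2008)

\bibitem[J90]{J} Jones, P.W.: Rectifiable sets and the traveling salesman problem. Invent. Math. \textbf{102}, 1--15 (1990)

\bibitem[K73]{K} Kingman, J.F.C.: Subadditive ergodic theory. Ann. Probab. \textbf{1}, 883--909 (1973)

\bibitem[M02]{M} Martin, J.: Linear growth for greedy lattice animals. Stochastic Process. Appl. \textbf{98}, 43--66 (2002)

\bibitem[MW21]{MW} Mountford, T., Wang, Z.: Stable systems with power law conditions for Poisson hail. arXiv:2102.07406 (2021)

\end{thebibliography}
\end{document}
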